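# The minimax sample complexity of learning equal-variance Gaussian DAGs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute constants, the number of samples needed to recover an equal-variance Gaussian DAG. The rate is sharp jointly in the dimension, the in-degree, the minimum edge weight, the out-weight bound and the error probability. The best previous upper and lower bounds differed by a factor of about the in-degree, and we improve both. The main tool is a support recovery theorem for sparse regression with an unknown Gaussian design, which assumes only a bound on the diagonal of the precision matrix. The same theorem shows that undirected Gaussian graphical models with $d$ nodes, degree $q$ and edge strength $\kappa$ can be learned from $O(q\log(ed/q)+\kappa^{-2}\log d)$ samples. The previous bound was $O(q\kappa^{-2}\log d)$.

## 1. Introduction

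Let $X\in\mathbb R^d$ satisfy
$$X=B^\top X+\varepsilon,\qquad \varepsilon\sim N(0,\sigma^2I),$$
where the graph $G$ with edges $\{j\to k:B_{jk}\ne0\}$ is acyclic. The distribution of $X$ determines $G$ [PB]. We consider two classes of such models. In both, every node has at most $q$ parents and every nonzero weight satisfies $|B_{jk}|\ge\beta$.

- The class $\mathcal F(d,q,\beta,\sigma^2,M)$ of Gao, Tai and Aragam [GTA] also requires $M^{-1}I\preceq\operatorname{Cov}X\preceq MI$.
- The class $\mathcal D(d,q,\beta,\tau)$ of Daskalakis, Kandiros and Yao [DKY] allows any $\sigma>0$ and instead requires $1+\max_j\sum_kB_{jk}^2\le\tau$.

The second class contains the first when $\tau=M\sigma^2$, and it allows condition numbers exponential in $d$.

Let $n^*(\mathcal C,\delta)$ be the least number of i.i.d. samples from which some estimator recovers $G$ with probability at least $1-\delta$ for every model in $\mathcal C$. Throughout, $0<\delta\le1/4$, and $\lesssim,\gtrsim,\asymp$ hide only absolute constants.

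### 1.1 Previous results

The main theorems of [GTA] state, for constant $\delta$, that
$$\frac{\log d}{\beta^2}+\frac{q\log(d/q)}{M^2-1}\ \lesssim\ n^*(\mathcal F,\delta)\ \lesssim\ \frac{M^5}{\sigma^2\beta^2}\,q\log\frac dq .$$
These bounds are compared with $M,\sigma,\beta$ treated as constants. The stated upper bound cannot hold uniformly as $\beta\to0$, because $\beta^{-4}$ samples are necessary (see [DKY] and Corollary 2). The exponent in Lemma A.2 of [GTA] should be quadratic for small deviations.

The best general bounds are those of [DKY, Theorems 2.1 and 2.3]. For constant $\delta$ they read
$$\Lambda\log d\ \lesssim\ n^*(\mathcal D,\delta)\ \lesssim\ \Lambda\, q\log\frac dq,\qquad \Lambda:=\frac{\tau}{\beta^2}+\frac1{\beta^4}.\tag{1}$$
That paper leaves the gap open.

Shin, Kang, Lee and Park [SKLP] recently gave a polynomial-time algorithm. With $V=\max_j\operatorname{Var}(X_j)/\sigma^2$, it uses $O\big([q^2V\tau(1+\beta^{-2})+V^2\beta^{-4}]\log d\big)$ samples. On $\mathcal F$ with $\sigma=1$ and $\beta\le1$, their bound is $O\big(M^2(q\beta^{-2}+\beta^{-4})\log d\big)$.

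### 1.2 New results

**Theorem 1.** Let $2\le q\le d-1$, $\beta>0$ and $\tau\ge1+2\beta^2$. Then
$$n^*(\mathcal D,\delta)\ \asymp\ q+\frac{q\log(ed/q)}{\log(2+q\beta^2/\tau)}+\Big(\frac{\tau}{\beta^2}+\frac1{\beta^4}\Big)\log\frac d\delta .\tag{2}$$
The upper bound holds for all $1\le q\le d$ and $\tau\ge\beta^2$, and its estimator needs to know only $q$ and $\beta$. The lower bound holds even if $\sigma$ is known. If a topological order is given, the sample complexity is (2) with the term $1/\beta^4$ deleted.

The hypotheses exclude only classes of forests. If $q=1$, every node has at most one parent. If $\tau<1+2\beta^2$, every node has at most one child.

Theorem 1 shows that neither side of (1) is sharp in general.

- If $q\le\Lambda$, the rate is $\Lambda\log(d/\delta)$. The factor $q$ in the upper bound disappears.
- For fixed $\beta,\tau,\delta$, the rate is $q\log d/\log q$. For $q=\sqrt d$ this is of order $q$, which is smaller than $q\log(d/q)$ and much larger than $\log d$.

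For the class of [GTA] we obtain the following.

**Corollary 2.** If $M\sigma^2\ge1+\beta^2$ (otherwise no edge is possible), then
$$n^*(\mathcal F,\delta)\lesssim\Big(\frac{M\sigma^2}{\beta^2}+\frac1{\beta^4}\Big)\log\frac d\delta .$$
Put $M_0=M\min(\sigma^2,\sigma^{-2})$. If $2\le q\le d-1$, $\beta\le1$ and $M_0\ge(1+2\beta)^2$, then
$$n^*(\mathcal F,\delta)\gtrsim\Big(\frac{M_0}{\beta^2}+\frac1{\beta^4}\Big)\log\frac d\delta .$$

The two bounds match when $\sigma\le1$, and otherwise differ by at most a factor $\sigma^4$. They are linear in $M$ and do not involve $q$.

Our upper bounds come from a theorem about regression. Define
$$N(d,q,\kappa,\delta)=q+\frac{q\log(ed/q)}{\log(2+q\kappa^2)}+\frac{\log(d/\delta)}{\kappa^2}.$$

**Theorem 3.** Let $p\le d$, $1\le q\le d$ and $0<\kappa\le1$. We observe $Z\in\mathbb R^{n\times p}$ and $y=Z\theta+\sigma\xi$. The rows of $Z$ are i.i.d. $N(0,\Sigma)$ with $\Sigma\succ0$, and $\xi\sim N(0,I_n)$ is independent of $Z$. Suppose that $S=\operatorname{supp}\theta$ has size at most $q$, that $|\theta_j|\ge\beta$ on $S$, and that
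$$\sigma^2(\Sigma^{-1})_{jj}\le\beta^2/\kappa^2\quad\text{for all }j.\tag{3}$$
There is an estimator, depending only on the data, $q$ and $\beta$, that returns $S$ with probability at least $1-\delta$ whenever $n\ge C\,N(d,q,\kappa,\delta)$. Here $C$ is an absolute constant.

**Corollary 4.** Let $X\sim N(0,\Theta^{-1})$ in $\mathbb R^d$. Suppose each row of $\Theta$ has at most $q$ nonzero off-diagonal entries, and each such entry satisfies $|\Theta_{ij}|\ge\kappa\sqrt{\Theta_{ii}\Theta_{jj}}$. Given $q$ and $\kappa$, the support of $\Theta$ can be recovered with probability at least $1-\delta$ from
$$O\big(q\log(ed/q)+\kappa^{-2}\log(d/\delta)\big)$$
samples.

For this undirected problem the best general upper bound was $O(q\kappa^{-2}\log d)$ [MVL], against a lower bound $\Omega(\kappa^{-2}\log d)$ [WWR1]. Kelner, Koehler, Meka and Moitra [KKMM] closed the gap for attractive models, and noted that in general it was unknown which bound is loose. Corollary 4 shows that the upper bound was loose, and that the lower bound is tight whenever $q\lesssim\kappa^{-2}$.

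### 1.3 Method and credit

The classical analysis of subset selection [W] balances two facts. There are about $d^m$ supports with $m$ mistakes, and in a well-conditioned design their excess risk grows linearly in $m$.

The second fact fails under (3). Take $\sigma=1$ and $m$ root nodes with a common child $X_0=w\sum_jX_j+\varepsilon_0$. Then $\operatorname{Var}(\beta\sum_jX_j\mid X_0)<\beta^2/w^2$, however large $m$ is.

We therefore count supports by their statistical distance from the truth. Lemma 5 shows that at most $(ed/m)^{O(m)}$ supports lie within squared distance $m\kappa^2$, as in an orthogonal design. These supports may differ from the truth in many coordinates. Lemma 6 gives a pairwise test whose error exponent does not deteriorate with the number of such coordinates.

Several ingredients are borrowed.

- Lemma 5 adapts Talagrand's proof of the dual Sudakov inequality of Pajor and Tomczak-Jaegermann [LT, §3.3], with Šidák's inequality used as in Gluskin's work [Gl].
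- Estimation by pairwise tests goes back to Le Cam and Birgé; see [Bi].
- Regressing on a union of two candidate supports, and the variance normalization in Section 6, come from [MVL].
- The top-down ordering method is from [CDW], and scoring it on held-out data is from [SKLP].
- The lower bound $\Lambda\log d$ is due to [DKY]. We reprove it with the dependence on $\delta$. The entropy argument in Section 4(c) follows [WWR2], applied to a DAG construction that produces the dependence on $\tau$.

### 1.4 Standard facts

**(G1)** For $g\sim N(0,1)$ and $t\ge 0$, $P(|g|>t)\le e^{-t^2/2}$. For $0<t<1$, $P(|\chi^2_\nu/\nu-1|>t)\le2e^{-\nu t^2/8}$. For $a>0$, $P(\chi_n^2\le a^2n)\le(a\sqrt e)^n$.

**(G2)** [LT, §1.1] If $\xi$ is standard Gaussian, $f$ is 1-Lipschitz and $P(f(\xi)\le0)\ge1/2$, then $P(f(\xi)\ge t)\le e^{-t^2/2}$ for $t>0$.

**(G3)** [DS, Theorem II.13] Let $W$ be an $n\times k$ standard Gaussian matrix with $k\le n$. Each of the events $s_{\min}(W)\le\sqrt n-\sqrt k-t$ and $\|W\|\ge\sqrt n+\sqrt k+t$ has probability at most $e^{-t^2/2}$.

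**(G4)** [Si] Every centered Gaussian vector $g$ satisfies $P(\|g\|_\infty\le\eta)\ge\prod_jP(|g_j|\le\eta)$.

**(G5)** Given $n$ samples of a nondegenerate centered Gaussian vector, the residual sum of squares of $X_k$ on a fixed set $X_T$, with $|T|<n$, has the law of $\operatorname{Var}(X_k\mid X_T)\chi^2_{n-|T|}$. Also $((\Sigma_{UU})^{-1})_{jj}\le(\Sigma^{-1})_{jj}$ for $j\in U$, because conditioning reduces variance.

## 2. Proof of Theorem 3

### 2.1 The estimator

Put $\eta=\beta/8$ and $Q=[-\eta,\eta]^p$. For $T\subseteq[p]$ and $a\ge0$, let
$$K_T(a)=\{b\in\mathbb R^p:\ |b_j|\ge\beta-a\text{ for }j\in T,\quad |b_j|\le a\text{ for }j\notin T\}.$$
Then $\theta\in K_S(0)$ and $K_T(a)+Q\subseteq K_T(a+\eta)$. The sets $K_T(3\eta)$ are pairwise disjoint, since $3\eta<\beta/2$.

A *candidate* is a subset of $[p]$ of size at most $q$. For candidates $T,T'$, define
$$L(T\mid T')=\inf\{\|y-Zb\|:\ b\in K_T(\eta),\ \operatorname{supp}b\subseteq T\cup T'\}.$$
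Thus $T$ may use the variables of $T'\setminus T$, but only with small coefficients. Say that $T$ *beats* $T'$ if $L(T\mid T')<L(T'\mid T)$.

The estimator returns the candidate that beats every other candidate. There is at most one. If there is none, it returns $\emptyset$.

Dividing $Z$ and $y$ by $\sigma$ changes neither the estimator nor the hypotheses, so we assume $\sigma=1$. Write $\|v\|_\Sigma^2=v^\top\Sigma v$ and
$$r_T=\min\{\|b-\theta\|_\Sigma:\ b\in K_T(2\eta)\}.$$
By Cauchy–Schwarz and (3), $|v_j|\le(\beta/\kappa)\|v\|_\Sigma$ for all $v$ and $j$. If $b\in K_T(2\eta)$ and $j\in S\triangle T$, then $|b_j-\theta_j|\ge3\beta/4$. Hence
$$r_T\ge3\kappa/4\qquad\text{for }T\ne S.\tag{4}$$

### 2.2 Few supports are close to the truth

**Lemma 5.** For $1\le m\le d$, at most $(ed/m)^{65m}$ sets $T$ satisfy $r_T^2\le m\kappa^2$.

*Proof.* Let $\lambda=128\kappa^{-2}\log(ed/m)$, and let $\gamma$ be the law of $g\sim N(0,\lambda^{-1}\Sigma^{-1})$. By (3) and (G1),
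$$P(|g_j|>\eta)\le e^{-\lambda\kappa^2/128}=\frac m{ed}.$$
By (G4) and the inequality $1-u\ge e^{-2u}$ on $[0,1/2]$,
$$\gamma(Q)\ge\Big(1-\frac m{ed}\Big)^d\ge e^{-m}.$$
Since $Q$ and $\gamma$ are symmetric, every $v\in\mathbb R^p$ satisfies
$$\gamma(v+Q)=e^{-\lambda\|v\|_\Sigma^2/2}\int_Q\cosh(\lambda v^\top\Sigma z)\,d\gamma(z)\ge e^{-\lambda\|v\|_\Sigma^2/2}\gamma(Q).$$

For each $T$ being counted, choose $v_T$ with $\theta+v_T\in K_T(2\eta)$ and $\|v_T\|_\Sigma^2\le m\kappa^2$. The sets $v_T+Q$ are pairwise disjoint, because $\theta+v_T+Q\subseteq K_T(3\eta)$. Each has $\gamma$-measure at least
$$(ed/m)^{-64m}e^{-m}\ge(ed/m)^{-65m}.$$
Their measures sum to at most one. ∎

### 2.3 A single comparison

**Lemma 6.** There is an absolute constant $c>0$ with the following property. If $n\ge32q$ and $n\kappa^2\ge512\log(2d)$, then every candidate $T\ne S$ satisfies
$$P(S\text{ does not beat }T)\le2(1+r_T^2)^{-cn}.$$

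*Proof.* Call the event $E$. Write $r=r_T$, $U=S\cup T$ and $k=|U|\le n/16$. The matrix $W=Z_U(\Sigma_{UU})^{-1/2}$ is standard Gaussian. With $s=s_{\min}(W)/\sqrt n$, every $v$ supported in $U$ satisfies
$$\|Zv\|\ge s\sqrt n\,\|v\|_\Sigma .$$
Let $\Pi$ be the orthogonal projection onto the column space of $Z_U$. Let $Q_U$ be the set of vectors in $Q$ supported in $U$, and put
$$D=\min_{z\in Q_U}\|\Pi\xi-Zz\|.$$

*Step 1: a deterministic implication.* Let $z$ attain this minimum. For $b$ supported in $U$,
$$\|y-Zb\|^2=\|(I-\Pi)\xi\|^2+\|\Pi\xi-Z(b-\theta)\|^2 .$$
Since $\theta+z\in K_S(\eta)$, we have $L(S\mid T)^2\le\|(I-\Pi)\xi\|^2+D^2$.

Almost surely $Z_U$ is injective, so the infimum defining $L(T\mid S)$ is attained. On $E$ there is therefore a vector $b\in K_T(\eta)$, supported in $U$, with $\|\Pi\xi-Z(b-\theta)\|\le D$. The triangle inequality gives $\|Z(b-z-\theta)\|\le2D$. Since $b-z\in K_T(2\eta)$,
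$$E\ \Longrightarrow\ s\sqrt n\,r\le2D.\tag{5}$$

*Step 2: a bound for all $r$.* By (G3), $P(s<1/2)\le e^{-n/32}$. Condition on a design with $s\ge1/2$. The least squares error $h=(Z_U^\top Z_U)^{-1}Z_U^\top\xi$ is centered Gaussian with covariance
$$(Z_U^\top Z_U)^{-1}\preceq\frac4n(\Sigma_{UU})^{-1}.$$
By (G5) and (3), each coordinate has variance at most $4\beta^2/(n\kappa^2)$. Thus
$$P(\|h\|_\infty>\eta\mid Z)\le d\,e^{-n\kappa^2/512}\le1/2 .$$
Since $\Pi\xi=Z_Uh$, we have $D=0$ whenever $\|h\|_\infty\le\eta$. Moreover, $D$ is a 1-Lipschitz function of $\xi$. By (G2),
$$P(D\ge\sqrt n\,r/4\mid Z)\le e^{-nr^2/32}.$$
Together with (5), this gives
$$P(E)\le2\exp\big(-n\min(1,r^2)/32\big).\tag{6}$$

*Step 3: a bound for large $r$.* Suppose $r\ge7$. Since $D\le\|\xi\|$, (5) shows that on $E$ either $\|\xi\|\ge\sqrt{nr}$ or $s\le2/\sqrt r$. By (G3), each of the events $\|\xi\|\ge\sqrt{nr}$ and $\|W\|\ge\sqrt{nr}$ has probability at most $e^{-nr/8}$.

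Fix a $(1/r)$-net of the unit sphere of $\mathbb R^k$ with at most $(3r)^k$ points. If $s\le2/\sqrt r$ and $\|W\|\le\sqrt{nr}$, some point $v$ of the net satisfies $\|Wv\|\le3\sqrt{n/r}$. By (G1), this has probability at most
$$(3r)^{n/16}\big(3\sqrt{e/r}\big)^n\le(6r^{-7/16})^n .$$
Hence there is an absolute constant $R\ge7$ such that, for $r\ge R$,
$$P(E)\le\big(2e^{-r/8}+6r^{-7/16}\big)^n\le r^{-n/4}\le(1+r^2)^{-n/16}.$$

For $r\le R$ we have $\min(1,r^2)\ge\log(1+r^2)/\log(1+R^2)$, and we use (6). The lemma follows with $c=1/(32\log(1+R^2))$. ∎

### 2.4 The union bound

For $C$ large, the hypotheses of Lemma 6 hold. Give each candidate $T\ne S$ the level $\min\{q,\lceil r_T^2/\kappa^2\rceil\}$.

A candidate of level $m$ has $r_T^2\ge m\kappa^2/2$. For $m=1$ this follows from (4), and for $m\ge2$ from $r_T^2/\kappa^2>m-1$.

There are at most $(ed/m)^{65m}$ candidates of level $m$. For $m<q$ this is Lemma 5. For $m=q$ it holds because there are at most $(ed/q)^q$ candidates in total.

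Using $\log(1+x/2)\ge\frac12\log(1+x)$, we obtain
$$P(\widehat S\ne S)\le2\sum_{m=1}^q\exp\Big(65m\log\frac{ed}m-\frac{cn}2\log(1+m\kappa^2)\Big).\tag{7}$$

We claim that, for $1\le m\le q$,
$$\frac{m\log(ed/m)+\log(1/\delta)}{\log(1+m\kappa^2)}\lesssim N(d,q,\kappa,\delta).\tag{8}$$
The denominator is at least $\kappa^2/2$, which handles the term $\log(1/\delta)$. If $m\kappa^2\le1$, the denominator is at least $m\kappa^2/2$, so the other term contributes at most $2\kappa^{-2}\log(ed)$. If $m\kappa^2>1$, put $t=q/m\ge1$. Then
$$\log\frac{ed}m\le(1+\log t)\log\frac{ed}q,\qquad \log(2+q\kappa^2)\le2(1+\log t)\log(1+m\kappa^2).$$
Therefore
$$\frac{m\log(ed/m)}{\log(1+m\kappa^2)}\le\frac{2(1+\log t)^2}{t}\cdot\frac{q\log(ed/q)}{\log(2+q\kappa^2)}\le\frac{3q\log(ed/q)}{\log(2+q\kappa^2)} .$$
This proves (8).

For $C$ large, (8) gives $\frac{cn}2\log(1+m\kappa^2)\ge67m\log(ed/m)+\log(1/\delta)$ for every $m\le q$. The right side of (7) is then at most $2\delta\sum_{m\ge1}e^{-2m}<\delta$. This proves Theorem 3. ∎

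## 3. The upper bound in Theorem 1

Put $\kappa^2=\beta^2/\tau\le1$ and $\alpha=\min(1,\beta^2)/10$. Split the data into two halves of size $n_0$, where
$$n_0\ge C'\big(N(d,q,\kappa,\delta)+\beta^{-4}\log(d/\delta)\big)$$
and $C'$ is a large absolute constant.

**Algorithm.** Start with $A=\emptyset$. While $A\ne[d]$, do the following.

1. For each $k\notin A$, apply the estimator of Section 2 to the first half, with response $X_k$ and covariates $X_A$. Call the result $\widehat S(k,A)$.
2. On the second half, regress $X_k$ on $X_{\widehat S(k,A)}$. Let $\widehat v(k,A)$ be the residual sum of squares divided by $n_0-|\widehat S(k,A)|$.
3. Select every $k\notin A$ with $\widehat v(k,A)\le(1+3\alpha)\min_{l\notin A}\widehat v(l,A)$. Declare its parent set to be $\widehat S(k,A)$. Then add all selected nodes to $A$.

**Population facts.** Call $A$ *ancestral* if it contains the parents of its members. For such an $A$, call $k\notin A$ *ready* if $\operatorname{pa}(k)\subseteq A$.

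The precision matrix of $X_A$ is $\sigma^{-2}(I-B_{AA})(I-B_{AA})^\top$, whose diagonal entries are at most $\tau/\sigma^2$. If $k$ is ready, the regression of $X_k$ on $X_A$ therefore satisfies the hypotheses of Theorem 3, with support $\operatorname{pa}(k)$.

If $k\notin A$ is not ready, let $j$ be its last parent outside $A$ in a topological order. No other parent of $k$ is a descendant of $j$. In the expansion of $X_k$ in the noise variables, $\varepsilon_j$ thus has coefficient $B_{jk}$, and $\varepsilon_k$ has coefficient 1. Since $X_A$ is a function of $\varepsilon_A$,
$$\operatorname{Var}(X_k\mid X_T)\ge\sigma^2(1+\beta^2)\ge\sigma^2(1+10\alpha)\qquad\text{for all }T\subseteq A.\tag{9}$$

**Two good events.** Let $A_0=\emptyset$, and obtain $A_{t+1}$ from $A_t$ by adding all ready nodes. These sets are deterministic and ancestral, and they reach $[d]$ in at most $d$ steps.

The first event is that $\widehat S(k,A_t)=\operatorname{pa}(k)$ for all $t$ and all $k\in A_{t+1}\setminus A_t$. It involves $d$ regressions. By Theorem 3 with error probability $\delta/(2d)$, it has probability at least $1-\delta/2$.

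The second event is that, for all $t$ and all $k\notin A_t$,
$$1-\alpha\le\frac{\widehat v(k,A_t)}{\operatorname{Var}(X_k\mid X_{\widehat S(k,A_t)})}\le1+\alpha .$$
Conditionally on the first half, the sets $\widehat S(k,A_t)$ are fixed and have size at most $q\le n_0/2$. By (G5) and (G1), the event fails with probability at most $2d^2e^{-n_0\alpha^2/16}$. This is at most $\delta/2$, because $\alpha^{-2}\le100(\kappa^{-2}+\beta^{-4})$.

**Induction.** Suppose both events hold and the algorithm has reached $A_t\ne[d]$. There is at least one ready node, and every ready node has a score in $[(1-\alpha)\sigma^2,(1+\alpha)\sigma^2]$. By (9), every other remaining node has a score of at least
$$(1-\alpha)(1+10\alpha)\sigma^2\ge(1+8\alpha)\sigma^2 .$$
Since $\alpha\le1/10$,
$$(1+3\alpha)(1-\alpha)\ge1+\alpha,\qquad(1+3\alpha)(1+\alpha)<1+8\alpha .$$
So the algorithm selects exactly the ready nodes, gives them their true parents, and moves to $A_{t+1}$. It therefore returns $G$.

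If a topological order is given, apply Theorem 3 to each node and its predecessors, with error probability $\delta/d$. This needs only $O(N(d,q,\kappa,\delta))$ samples. ∎

## 4. The lower bound in Theorem 1

Take $\sigma=1$ and $\kappa^2=\beta^2/\tau$. Fix an estimator that uses $n$ samples and has error probability at most $\delta$ on the class. We use the following form of Fano's inequality.

**Lemma 7.** Let $P_1,\dots,P_J$ be models in the class with distinct graphs. Let $P_*$ be a distribution with $\mathrm{KL}(P_i\|P_*)\le K$ for all $i$.

1. If $J\ge4$, then $nK\ge\frac14\log J$.
2. If $P_*$ is in the class and its graph differs from those of all the $P_i$, then $nK\ge\frac14\log(J/\delta)$.

*Proof.* Let $E_i$ be the event that the estimator returns the graph of $P_i$. These events are disjoint. So some $i$ has $P_*^{\otimes n}(E_i)\le a$, where $a=1/J$ in the first case and $a=\delta/J$ in the second. In both cases $a\le1/4$, while $P_i^{\otimes n}(E_i)\ge3/4$. By data processing,
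$$nK\ge\tfrac34\log(1/a)-\log2\ge\tfrac14\log(1/a).\qquad∎$$

It suffices to bound $n$ below by a constant multiple of each term of (2).

### (a) The term $\beta^{-4}\log(d/\delta)$

Form $J=\lfloor d/3\rfloor$ disjoint triples, and leave any other nodes isolated. In $P_*$, every triple is a chain $1\to2\to3$. In $P_i$, the $i$th triple is instead a collider $1\to2\leftarrow3$. All weights equal $\beta$, so these models lie in $\mathcal D$.

Since $\det(I-B)=1$ for every DAG,
$$\mathrm{KL}(P_B\|P_{B'})=\tfrac12\big(E_B\|X-B'^\top X\|^2-d\big).$$
Under the collider, the three residuals of the chain are
$$\varepsilon_1,\qquad\varepsilon_2+\beta\varepsilon_3,\qquad(1-\beta^2)\varepsilon_3-\beta^2\varepsilon_1-\beta\varepsilon_2 .$$
Their variances sum to $3+2\beta^4$, so $\mathrm{KL}(P_i\|P_*)=\beta^4$. Lemma 7(2) gives $n\gtrsim\beta^{-4}\log(d/\delta)$.

### A family of nearly indistinguishable parent sets

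For $T\subseteq[d-2]$ with $|T|\le q-1$, we construct models $P_T\in\mathcal D$ with distinct graphs. They share the law of $(X_1,\dots,X_{d-1})$, and
$$X_d=\mu+\beta\sum_{j\in T}R_j+\varepsilon_d .$$
Here $\mu$ and the $R_j$ are linear functions of $X_1,\dots,X_{d-1}$ that do not depend on $T$. They will satisfy
$$V_T:=\operatorname{Var}\Big(\beta\sum_{j\in T}R_j\Big)\le33|T|\kappa^2.\tag{10}$$

If $\tau\le33$, let the first $d-1$ nodes have no parents, and take $\mu=0$ and $R_j=X_j$. Then $P_T\in\mathcal D$ and (10) holds.

If $\tau>33$, put $w=\sqrt{(\tau-1)/2}$. Then $w>4$ and $w\ge\beta$. Let the first $d-1$ nodes form the path $1\to2\to\dots\to d-1$, with all weights $w$. Take
$$\mu=-\beta X_{d-1},\qquad R_j=X_j-w^{\,j-d+1}X_{d-1}=-\sum_{l=1}^{d-1-j}w^{-l}\varepsilon_{j+l}.$$
Grouping terms by $l$ and using the triangle inequality in $L^2$ gives
$$\Big\|\sum_{j\in T}R_j\Big\|_{L^2}\le\sqrt{|T|}\sum_{l\ge1}w^{-l}=\frac{\sqrt{|T|}}{w-1}.$$
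Since $\tau/(w-1)^2=(1+2w^2)/(w-1)^2\le33/9$, (10) follows.

We check that $P_T\in\mathcal D$ in this case. The parent set of $d$ is $T\cup\{d-1\}$, which has size at most $q$. The edge $d-1\to d$ has weight $-\beta(1+\sum_{j\in T}w^{j-d+1})$. Its absolute value lies in $[\beta,4\beta/3]$, so its square is at most $2\beta^2\le\tau-1$. Each node $j\le d-2$ has total squared out-weight at most $w^2+\beta^2\le\tau-1$.

### (b) The term $\kappa^{-2}\log(d/\delta)$

We have $\mathrm{KL}(P_{\{j\}}\|P_\emptyset)=V_{\{j\}}/2\le33\kappa^2/2$. Lemma 7(2), with $J=d-2$, gives $n\gtrsim\kappa^{-2}\log(d/\delta)$. In particular $n\ge1$.

### (c) The term $q\log(ed/q)/\log(2+q\kappa^2)$

If $d<4q$, this term is $O(q)$ and is covered by (d). Suppose $d\ge4q$, and use all sets $T$ of size $q-1$. Their number is
$$J=\binom{d-2}{q-1}\ge(d/q)^{q/2}\ge4 .$$
Put $V_*=33q\kappa^2$. Let $P_*$ give the first $d-1$ coordinates their common law, and let $X_d-\mu\sim N(0,1+V_*)$ be independent of them. By (10),
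$$\mathrm{KL}(P_T\|P_*)=\frac12\Big(\log(1+V_*)+\frac{1+V_T}{1+V_*}-1\Big)\le\frac12\log(1+33q\kappa^2).$$
Lemma 7(1) gives $n\gtrsim q\log(ed/q)/\log(2+q\kappa^2)$.

### (d) The term $q$

Since $n\ge1$, there is nothing to prove if $n\ge q-2$. Assume $n\le q-3$.

Let the first $d-1$ nodes have no parents. For $h\in\{0,1\}$, set
$$X_d=\sum_{j<q}b_jX_j+h\beta X_q+\varepsilon_d .$$
Put $\ell=2\beta/5$. Draw the weights $b_j$ once, independently, from the density
$$f(t)=\frac2\ell\sin^2\frac{\pi(t-\beta)}\ell,\qquad t\in[\beta,\beta+\ell].$$
Every resulting model lies in $\mathcal D$, since $(\beta+\ell)^2<2\beta^2$. Let $\mathbb M_h$ be the law of the whole sample, averaged over $b$. The estimator identifies $h$ with probability at least $3/4$, so $\mathrm{TV}(\mathbb M_0,\mathbb M_1)\ge1/2$.

The function $\sqrt f$, extended by zero, is Lipschitz on $\mathbb R$. Its derivative has $L^2$ norm $\pi/\ell\le8/\beta$, so
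$$\big\|\sqrt f-\sqrt{f(\cdot-t)}\big\|_2\le8|t|/\beta .$$
This Hellinger distance dominates total variation, and its square is subadditive over products. Thus every fixed $u\in\mathbb R^{q-1}$ satisfies
$$\mathrm{TV}\big(\operatorname{law}(b),\operatorname{law}(b+u)\big)\le8\|u\|/\beta.\tag{11}$$

Condition on the samples of the first $d-1$ nodes. Let $W$ be the $n\times(q-1)$ data matrix of nodes $1,\dots,q-1$, and let $x$ be the data vector of node $q$. Put $u=\beta W^\top(WW^\top)^{-1}x$, so that $Wu=\beta x$. The data vector of node $d$ is then $W(b+hu)$ plus independent noise.

The mean of the inverse Wishart distribution gives
$$E\|u\|^2=\beta^2E\operatorname{tr}(WW^\top)^{-1}=\frac{\beta^2n}{q-n-2}.$$
By (11), data processing and Jensen's inequality,
$$\frac12\le\mathrm{TV}(\mathbb M_0,\mathbb M_1)\le8\sqrt{\frac n{q-n-2}} .$$
Hence $257n\ge q-2$, and so $n\gtrsim q$.

This proves (2). All graphs in (b), (c) and (d) have the topological order $1,\dots,d$, so these three bounds also hold when the order is given. Theorem 1 is proved. ∎

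## 5. Proof of Corollary 2

**Upper bound.** The precision matrix is $\sigma^{-2}(I-B)(I-B)^\top$, so $\|I-B\|^2\le\tau:=M\sigma^2$. Every row and column of $I-B$ therefore has squared norm at most $\tau$.

The rows give the out-weight condition. The columns show that every in-degree is at most $q'=\min(q,d,\lfloor\tau/\beta^2\rfloor)$. Thus $\mathcal F\subseteq\mathcal D(d,q',\beta,\tau)$. Apply the upper bound of Theorem 1, and note that $q'\log(ed/q')\le\tau\beta^{-2}\log(ed)$.

**Lower bound.** The covariance condition of $\mathcal F$ holds whenever $\|I-B\|^2\le M_0$ and $\|(I-B)^{-1}\|^2\le M_0$. The divergences between our models do not depend on the common value of $\sigma$.

For the chains and colliders of Section 4(a), both norms are at most $1+2\beta$, since $\beta\le1$. These models thus lie in $\mathcal F$, and $n\gtrsim\beta^{-4}\log(d/\delta)$. This suffices if $M_0\le9$.

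If $M_0>9$, put $w=\sqrt{M_0}/3>1$. On a triple of nodes consider
$$X_1=\varepsilon_1,\qquad X_2=wX_1+\varepsilon_2,\qquad X_3=-\beta X_2+h\beta(X_1-X_2/w)+\varepsilon_3,$$
where $h\in\{0,1\}$. All nonzero weights are at least $\beta$ in absolute value.

In both $I-B$ and its inverse, the entries in positions $(1,2)$, $(1,3)$, $(2,3)$ have absolute values at most $w$, $w$, $2$ respectively. Both squared Frobenius norms are therefore at most $7+2w^2\le M_0$. So disjoint unions of such triples and isolated nodes lie in $\mathcal F$.

Let $P_*$ have $h=0$ on all $\lfloor d/3\rfloor$ triples, and let $P_i$ have $h=1$ on the $i$th triple only. Since $X_1-X_2/w=-\varepsilon_2/w$, we have $\mathrm{KL}(P_i\|P_*)=\beta^2/(2w^2)$. Lemma 7(2) gives $n\gtrsim M_0\beta^{-2}\log(d/\delta)$. ∎

## 6. Proof of Corollary 4

Split the data into two halves of size $n_0\ge C'\big(q\log(ed/q)+\kappa^{-2}\log(d/\delta)\big)$.

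On the first half, regress each $X_j$ on each set $T\not\ni j$ with $|T|\le q$, and divide the residual sum of squares by $n_0-|T|$. Let $\widehat v_j$ be the minimum of these values over $T$.

There are at most $d(ed/q)^q$ regressions. By (G5) and (G1), with probability at least $1-\delta/2$, each value lies between $1/2$ and $3/2$ times the corresponding conditional variance. Moreover $\min_T\operatorname{Var}(X_j\mid X_T)=1/\Theta_{jj}$, attained at the neighborhood of $j$. On this event,
$$1/2\le\widehat v_j\Theta_{jj}\le3/2\qquad\text{for all }j .$$

Condition on such a first half, and rescale the second half by $X_j'=X_j/\sqrt{\widehat v_j}$. The new precision matrix $\Theta'$ has the same support and normalized entries as $\Theta$. Its diagonal lies in $[1/2,3/2]$.

Regress $X_i'$ on all other coordinates. The coefficients are $-\Theta'_{ij}/\Theta'_{ii}$, so the nonzero ones have absolute value at least $\beta:=\kappa/\sqrt3$. The noise variance is $1/\Theta'_{ii}$. By (G5), the left side of (3) is at most $\Theta'_{jj}/\Theta'_{ii}\le3$.

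Theorem 3 therefore applies with this $\beta$, with $\kappa/3$ in place of $\kappa$, and with error probability $\delta/(2d)$. It recovers the neighborhood of $i$. A union bound over $i$ finishes the proof. ∎

## 7. Limitations

The results are statistical. Our estimator solves $d^{O(q)}$ convex quadratic programs, one for each ordered pair of candidates and each sign pattern in each regression. This is comparable to the subset searches of [GTA] and [DKY], and we do not show that (2) is attainable in polynomial time. For the class $\mathcal F$ with $\sigma>1$, the factor $\sigma^4$ between the bounds of Corollary 2 remains.
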